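\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sca}{\operatorname{sc}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nuM}{\nu_{\mathrm M}}
\newcommand{\nuT}{\nu_{\mathrm T}}
\newcommand{\nuH}{\nu_{\mathrm H}}

\begin{document}
\title{Distinct thresholds for perfect matchings, toughness and Hamilton cycles in the KPKVB model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

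\begin{abstract}
The KPKVB model is a random geometric graph on $n$ points of a hyperbolic disk, with two further parameters $\alpha,\nu>0$. Fountoulakis, Mitsche, M\"uller and Schepers proved that, for $\alpha<1/2$, it has no perfect matching when $\nu$ is small and has a Hamilton cycle when $\nu$ is large. They conjectured that a single critical value of $\nu$ separates these two behaviours.

We show that the conjecture is false for every $\alpha$. For all $\alpha\le 1/2$, each of the two properties has a sharp threshold in $\nu$, and the threshold for Hamilton cycles is strictly larger. Between the two, with high probability, some matching misses at most one vertex while every cycle misses linearly many. For $\alpha<1/2$ we also show that $1$-toughness has a third sharp threshold, which lies strictly between the other two.
\end{abstract}

\section{Introduction}

A graph is \emph{Hamiltonian} if some cycle passes through all its vertices, and a matching is \emph{near perfect} if it leaves at most one vertex uncovered. Write $c(G)$ for the number of components of $G$. Following Chv\'atal~\cite{Chv}, we call $G$ \emph{$1$-tough} if $c(G-S)\le\max\{1,|S|\}$ for every vertex set $S$. Hamiltonian graphs are $1$-tough, and $1$-tough graphs have near perfect matchings.

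In the classical models of random graphs these three properties appear at almost the same time, because the last obstruction to each is a vertex of small degree. This is so for the Erd\H{o}s--R\'enyi model~\cite{KS,Bol} and for random geometric graphs in the Euclidean plane~\cite{DMP,BBKMW,MPW}. We show that the hyperbolic model of Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB} behaves differently.

\subsection*{The KPKVB model}

Fix $\alpha,\nu>0$ and put $R=2\log(n/\nu)$. In the hyperbolic plane of curvature $-1$, choose $n$ independent points with polar coordinates $(r,\theta)$, where $\theta$ is uniform on $[0,2\pi)$ and, independently,
\[
\Pee(r\le t)=\frac{\cosh\alpha t-1}{\cosh\alpha R-1}\qquad(0\le t\le R).
\]
The graph $G(n;\alpha,\nu)$ joins two points when their distance is at most $R$. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as $n\to\infty$.

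For $\alpha>1/2$, Gugelmann, Panagiotou and Peter~\cite{GPP} established a power law for the degrees, and there are a.a.s.\ linearly many isolated vertices. So only $\alpha\le1/2$ is of interest here. The largest component was studied in~\cite{BFMgiant,FM}, and Bode, Fountoulakis and M\"uller~\cite{BFMconn} showed that the graph is a.a.s.\ connected when $\alpha<1/2$.

The closest earlier work is that of Fountoulakis, Mitsche, M\"uller and Schepers~\cite{FMMS}. For $\alpha<1/2$ they found constants $\nu_0(\alpha),\nu_1(\alpha)>0$ such that a.a.s.\ there is no near perfect matching if $\nu<\nu_0$, and there is a Hamilton cycle if $\nu>\nu_1$. Their Conjecture~1.2 states that one can take $\nu_0=\nu_1$. They also asked whether large $\nu$ gives a Hamilton cycle when $\alpha=1/2$, and whether $2$-connectivity has the same threshold as Hamiltonicity.

\subsection*{Our results}

Our main result disproves the conjecture throughout its range, and at $\alpha=1/2$ as well.

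\begin{thm}\label{thm:main}
For every $0<\alpha\le1/2$ there are constants $\nuM=\nuM(\alpha)$ and $\nuH=\nuH(\alpha)$ with
\[
0<\nuM<\nuH<\infty
\]
such that $G(n;\alpha,\nu)$ a.a.s.\ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\nu<\nuM$, every matching misses $\Omega(n)$ vertices. If $\nu>\nuM$, there is a near perfect matching.
\item If $\nu<\nuH$, every cycle misses $\Omega(n)$ vertices. If $\nu>\nuH$, there is a Hamilton cycle.
\end{enumerate}
\end{thm}

One might try to repair the conjecture by replacing matchings with toughness. This also fails.

\begin{thm}\label{thm:tough}
For every $0<\alpha<1/2$ there is a constant $\nuT=\nuT(\alpha)$ with $\nuM<\nuT<\nuH$ such that the following hold. If $\nu<\nuT$, then a.a.s.\ $G=G(n;\alpha,\nu)$ has a vertex set $S$ with $c(G-S)\ge|S|+\Omega(n)$. If $\nu>\nuT$, then $G$ is a.a.s.\ $1$-tough.
\end{thm}

For $\alpha<1/2$ all these statements hold with probability $1-\exp(-\Omega(n^{1-2\alpha}))$. In that range $2$-connectivity has no positive threshold at all; see the end of Section~\ref{sec:prelim}. We do not evaluate the critical constants, and we leave open what happens exactly at them. At $\alpha=1/2$ we prove all of Theorem~\ref{thm:tough} except its last sentence.

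\vspace{1ex}
\textbf{Outline of proof.}
We work with weighted points on a line, a representation that goes back to~\cite{FM,BKL}. For each property we measure how far the graph is from having it, and define the critical value as the point where this defect ceases to be linear. Section~\ref{sec:below} treats the range below the critical value. Section~\ref{sec:above} shows that a small increase of $\nu$ removes a sublinear defect completely. Its last step, which merges paths along a dyadic tiling, adapts the procedure of~\cite{FMMS}.

The heart of the paper is Section~\ref{sec:strict}. We take an optimal obstruction to the weaker property and resample the points in a bounded region. This shows that the obstruction is accompanied by proportionally many small configurations that are harmless for the weaker property but costly for the stronger one. Increasing $\nu$ amounts to deleting the lightest vertices, and a small increase cannot offset this cost. Proving strict inequalities by local modification is an idea from percolation~\cite{AG,BK,FPR}. Here the modification must change only a bounded region, while vertices have unboundedly many neighbours and the optimal obstruction may react globally.

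\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic preliminaries}

Put $\beta=2\alpha\in(0,1]$, and let $\m$ be the probability measure on $[1,\infty)$ with $\m([w,\infty))=w^{-\beta}$. A \emph{point} $v=(x_v,w_v)$ has a \emph{position} $x_v$, on a line or a circle, and a \emph{weight} $w_v\ge1$. It lies \emph{over} $I$ if $x_v\in I$, and $V\cap I$ denotes the points of $V$ over $I$. For a finite set $V$ of points, $\Gamma(V)$ is the graph on $V$ in which
\[
u\sim v\quad\Longleftrightarrow\quad |x_u-x_v|\le w_uw_v .
\]
On a circle, $|x_u-x_v|$ is the circular distance. A \emph{$\mu$-process} is a Poisson process with intensity $dx\otimes\mu$. We write $\Gamma_\lambda(L)$ and $\Gamma^\circ_\lambda(L)$ for the graph of a $\lambda\m$-process over $[0,L)$ and over a circle of length $L$, respectively. Two scaling relations will be used.
\begin{enumerate}[label=(S\arabic*)]
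\item The map $(x,w)\mapsto(x/t^2,w/t)$ preserves adjacency. For $t\ge1$ it turns the points of weight at least $t$ of a $\lambda\m$-process into a $t^{2-\beta}\lambda\m$-process.
\item Multiplying all weights by $t\ge1$ gives the same graph as dividing all positions by $t^2$. The latter turns a $\lambda\m$-process into a $t^2\lambda\m$-process.
\end{enumerate}

Let $\operatorname{odd}(G)$ be the number of components of odd order, and define
\[
\df(G)=\max_S\big(\operatorname{odd}(G-S)-|S|\big),\qquad \sca(G)=\max_S\big(c(G-S)-|S|\big).
\]
By the Tutte--Berge formula~\cite{LovPl}, $\df(G)$ is the number of vertices missed by a maximum matching. Let $\pc(G)$ be the least number of disjoint paths, possibly trivial, that cover $G$. Then $0\le\df\le\sca\le\pc$. Each $f\in\{\df,\sca,\pc\}$ is additive over components, does not increase when an edge is added, and changes by at most $1$ when a vertex is deleted. We set
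\[
d_f(\lambda)=\lim_{L\to\infty}\frac{\E f(\Gamma_\lambda(L))}{L}=\lim_{L\to\infty}\frac{\E f(\Gamma^\circ_\lambda(L))}{L}.
\]
The first limit exists by subadditivity. To see that the second equals it, delete all points of weight above $h$ and all points within distance $h^2$ of the ends of $[0,L)$. The two graphs then coincide, and on average at most $\lambda Lh^{-\beta}+2\lambda h^2$ points were deleted.

By (S2), $d_f(\lambda)/\lambda$ is non-increasing. Let $\lambda_f=\sup\{\lambda:d_f(\lambda)>0\}$, so that $\lambda_{\df}\le\lambda_{\sca}\le\lambda_{\pc}$. The constants in our theorems are
\[
\nuM=\pi\lambda_{\df},\qquad \nuT=\pi\lambda_{\sca},\qquad \nuH=\pi\lambda_{\pc}.
\]

For depoissonisation we use that, for $p\le1/2$ and $0\le j\le n$,
\begin{equation}\label{eq:depo}
\frac{\Pee(\operatorname{Bin}(n,p)=j)}{\Pee(\Po(np)=j)}=\frac{\Pee(\Po(n-np)=n-j)}{\Pee(\Po(n)=n)}=O(1)
\end{equation}
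uniformly, by Stirling's formula. So an event concerning the points in a region of probability at most $1/2$ is at most a constant times likelier for $n$ independent points than for the Poisson process. For Mecke's formula and other standard facts on Poisson processes, see~\cite{LP}.

\subsection{Geometric preliminaries}

Give the vertex $(r,\theta)$ of $G(n;\alpha,\nu)$ the position and weight
\[
x=\tfrac12\theta e^{R/2},\qquad w=\Big(\frac{\cosh\alpha r-1}{\cosh\alpha R-1}\Big)^{-1/\beta}.
\]
The positions are uniform on a circle of length $\pi n/\nu$, the weights have law $\m$, and all are independent.

\begin{lemma}\label{lem:geom}
Fix $0<\delta\le1/2$ and $h\ge1$. There is an integer $M=M(\alpha,\delta)\ge2$ such that the following hold for large $n$.
\begin{enumerate}[label=(\roman*)]
\item Adjacent vertices with weights $w,w'\le h$ satisfy $|x-x'|\le(1+\delta)ww'$.
\item Vertices at angular distance at most $2\pi/M$ with $|x-x'|\le(1-\delta)ww'$ are adjacent.
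\item The vertices of weight at least $n^{3/5}$ form a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat w=e^{(R-r)/2}$. Expanding the hyperbolic cosines in the definition of $w$ gives
\begin{equation}\label{eq:what}
|\hat w^{-\beta}-w^{-\beta}|\le2e^{-\alpha R}.
\end{equation}
Thus $w\ge n^{3/5}$ implies $r\le R/2$, and (iii) follows from the triangle inequality. Two vertices at angular distance $\vartheta$ are at a distance $d$ given by
\begin{equation}\label{eq:cos}
\cosh d=\cosh(r-r')+2\sinh r\sinh r'\sin^2(\vartheta/2).
\end{equation}
In (i) we have $\hat w=(1+o(1))w$ and $\hat w'=(1+o(1))w'$. So $d\le R$ implies $\sin(\vartheta/2)\le(1+o(1))ww'e^{-R/2}$, as required.

For (ii), note that $|x-x'|\le\ell:=\pi e^{R/2}/M$. The hypothesis therefore still holds if both weights are truncated at $2\ell$. By~\eqref{eq:what}, $\min\{w,2\ell\}\le(1+\delta/4)\hat w$ when $M$ is large. Hence $|x-x'|\le(1-\delta/4)\hat w\hat w'$, and the last term in~\eqref{eq:cos} is at most $(1-\delta/4)e^R/2$. Let $C=\log(8/\delta)$ and assume $r\le r'$. If $r\ge C$, then $\cosh(r-r')\le\delta e^R/8$, and so $d\le R$. If $r<C$, we may assume $r'\ge R-C$, since otherwise $r+r'\le R$. For large $M$ and $n$ we then have $\tanh r'\cos\vartheta\ge\tanh(r/2)$, whence
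\[
\cosh d=\cosh r'\,(\cosh r-\sinh r\tanh r'\cos\vartheta)\le\cosh r'\le\cosh R.\qedhere
\]
\end{proof}

Suppose that $\alpha<1/2$, take $\delta=1/2$, and cut the disk into $M$ equal sectors. Each sector a.a.s.\ contains $\Omega(n^{1-2\alpha})$ vertices of weight at least $\pi n/\nu$. By (ii) and (iii), these are adjacent to their whole sector, and all of them together form a clique. So for every $\nu>0$ the graph is a.a.s.\ $\Omega(n^{1-2\alpha})$-connected.

\section{Non-existence below the critical values}\label{sec:below}

The following proposition gives the negative statements of both theorems. For cycles, note that a cycle missing $j$ vertices shows that $\pc\le j+1$.

\begin{prop}\label{prop:below}
If $\nu<\pi\lambda_f$, then $f(G(n;\alpha,\nu))=\Omega(n)$ with probability $1-e^{-\Omega(n)}$.
\end{prop}

\begin{proof}
Choose $\delta\in(0,1/2]$ with $\lambda:=(1+\delta)\nu/\pi<\lambda_f$. Divide the positions by $1+\delta$, obtaining a set $V$ of $n$ independent points over a circle of length $n/\lambda$. By Lemma~\ref{lem:geom}(i), every edge between vertices of weight at most $h$ is an edge of $\Gamma(V)$. Poissonising $V$ changes at most $\sqrt n$ points on average. Hence
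\[
\E f(G(n;\alpha,\nu))\ge\big(d_f(\lambda)/\lambda-2h^{-\beta}-o(1)\big)n,
\]
which is $\Omega(n)$ for large $h$. Moving one vertex changes $f$ by at most $2$, so the bounded differences inequality completes the proof.
\end{proof}

The second part of the next lemma is needed in Section~\ref{sec:strict}.

\begin{lemma}\label{lem:lower}
We have $\lambda_{\df}>0$. If $\beta=1$, then $\lambda_{\df}>1/2$.
\end{lemma}

\begin{proof}
Let $h^{-\beta}=1/4$, and let $S$ consist of the points of weight above $h$. Any other point is isolated in $\Gamma_\lambda^\circ(L)-S$ with probability at least $e^{-2\lambda h^2}$. Hence $d_{\df}(\lambda)\ge\lambda(3e^{-2\lambda h^2}-1)/4$, which is positive for small $\lambda$.

Now let $\beta=1$ and $\lambda=1/2$, and consider the process over the whole line. Let $h$ be large and $\eta=1/\log h$. Let $N$ count the points over $[0,h)$ that have weight at most $1+\eta$ and no neighbour of weight at most $h$. Take $j$ points over $[0,h)$ with consecutive gaps $g_1,\dots,g_{j-1}>1$ and a common weight $\omega\in[1,1+\eta]$. The expected number of process points of weight at most $h$ adjacent to at least one of them is
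\[
\frac12\int_1^h\Big(2\omega w+\sum_i\min\{g_i,2\omega w\}\Big)\frac{dw}{w^2}=\log h+\sum_i\log g_i+O_j(1).
\]
By monotonicity, the same estimate holds for unequal weights in $[1,1+\eta]$. Mecke's formula now gives the factorial moments
\[
\E(N)_j=\Theta_j\big(\eta^j(\log h)^{j-1}\big)=\Theta_j(1/\log h).
\]
Here the upper bound integrates $h^{-1}\prod g_i^{-1}$ over all gaps in $[1,h]$, and the lower bound uses gaps in $[4,h/(2j)]$. Since $(N)_3^2$ is a linear combination of $(N)_3,\dots,(N)_6$, the Cauchy--Schwarz inequality gives $\Pee(N\ge3)=\Omega(1/\log h)$.

The number of points in $\Sigma=\{(x,w):h<w\le h^2,\ \dist(x,[0,h))\le(1+\eta)w\}$ is independent of $N$ and is Poisson with mean $\log h+O(1)$. It is at most $2$ with probability $\Omega((\log h)^2/h)$. Call $[0,h)$ \emph{deficient} if $N\ge3$ and $\Sigma$ contains at most two points. This has probability $q=\Omega((\log h)/h)$.

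Cut a long circle into intervals of length $h$. Let $S$ consist of all points of weight above $h^2$, together with the points in the set $\Sigma$ of each deficient interval. Each deficient interval adds at most two vertices to $S$ and leaves at least three isolated vertices. Therefore $d_{\df}(\lambda)\ge q/h-\lambda/h^2$, which is positive for large $h$. This inequality holds for every $\lambda$, and for fixed $h$ the probability $q$ is continuous in $\lambda$. So $d_{\df}(\lambda)>0$ for some $\lambda>1/2$.
\end{proof}

\section{Existence above the critical values}\label{sec:above}

In this section a point over $[0,L)$ is \emph{central} if its weight is at least $L^{2/3}$. \emph{With high probability} means with probability $1-o(1)$ as $L\to\infty$ if $\beta=1$, and with probability $1-\exp(-\Omega(L^{1-\beta}))$ if $\beta<1$. Whenever $f=\sca$ we assume $\beta<1$.

\begin{thm}\label{thm:above}
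If $\lambda>\lambda_f$, then with high probability $\Gamma=\Gamma_\lambda(L)$ has the following property.
\begin{itemize}
\item For $f=\df$: some matching covers all non-central vertices.
\item For $f=\sca$: for every $S$, at most $(|S|-1)_+$ components of $\Gamma-S$ have no central vertex.
\item For $f=\pc$: some Hamilton path has two central ends.
\end{itemize}
\end{thm}

Given $\tau\ge1$, we call a point \emph{light} if its weight is below $\tau$, and \emph{heavy} otherwise. A component is light if all its vertices are. Let $\m_\tau$ be the restriction of $\m$ to $[\tau,\infty)$. A \emph{linear forest} is a disjoint union of paths. A trivial path is considered to have two ends.

\subsection{A procedure for merging paths}

\begin{lemma}\label{lem:merge}
Suppose that $\eps\tau^{2-\beta}\ge\Lambda:=48/(1-2^{-\beta})$, and let $Z$ be an $\eps\m_\tau$-process over $[0,L)$. With high probability the following holds for every finite set $V$ over $[0,L)$ that is disjoint from $Z$. If $\Gamma(V)$ has a linear forest in which every light vertex has degree $2$, then $\Gamma(V\cup Z)$ has a Hamilton path with central ends.
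\end{lemma}

\begin{proof}
Rescale by (S1) with $t=\tau$, so that heavy points have weight at least $1$. Bisect the interval repeatedly, until after $J$ steps the pieces have length in $(1/2,1]$. These pieces have level $0$, their parents have level $1$, and so on. To an interval $I$ of level $j\ge1$ we attach the \emph{tile} $I\times[2^j,2^{j+1})$. A point in this tile is adjacent to every other heavy point over $I$.

Split $Z$ into two independent halves $Z'$ and $Z''$. Each half has a Poisson number of points in a tile of level $j$, with mean at least $12\cdot2^{j(1-\beta)}$. We set aside the points of $Z'$ that lie in tiles, and the set $Z^*$ of points of $Z''$ in tiles of level at least $3J/4$. For large $L$, the set $Z^*$ is a clique of central vertices. All other points of $V\cup Z$ that are not yet in the forest join it as trivial paths. Every end of a path is heavy.

First join paths for as long as two different paths have ends over the same interval of level $0$. This leaves at most two ends over each such interval. Then treat the intervals of levels $1,\dots,J$ in this order. Let $N_I$ be the number of points of $Z'$ in the tile of $I$. While there are at least three ends over $I$ and one of these $N_I$ points is unused, we use it to join two different paths. If unused points remain, we arrange them in one new path.

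Let $e(I)$ be the number of ends over $I$ after this step. If $I',I''$ are the halves of $I$, then $e(I)\le\max\{4,e(I')+e(I'')-2N_I\}$. So $D(I)=(e(I)-4)_+$ satisfies
\[
D(I)\le\big(D(I')+D(I'')+4-2N_I\big)_+,
\]
and it vanishes at level $0$. The total number of ends is therefore at most $4+D^*$. Here $D^*$ is the maximum of $\sum_{I\in\mathcal T}(4-2N_I)$ over the subtrees $\mathcal T$, using intervals of level at least $1$, that are empty or contain the root. There are at most $4^k$ such subtrees of size $k$, and $\E e^{4-2N_I}\le1/8$. Thus $\E e^{D^*}\le2$.

Put $q=\sum_{3J/4\le j\le J}2^{j(1-\beta)}\ge\max\{J/4,2^{J(1-\beta)}\}$. Then $D^*\le q$ with probability at least $1-2e^{-q}$. For an interval of level $0$, the number of points of $Z^*$ in the tiles of its ancestors is Poisson with mean at least $12q$. The probability that this number is below $q+4$ for some such interval is at most $2^Je^{q+4-12(1-1/e)q}\le e^{-q}$ for large $L$. Both events depend on $Z$ alone. When neither fails, we attach each end to its own vertex of $Z^*$. All ends now lie in the clique $Z^*$, so we can concatenate the paths and the unused vertices of $Z^*$.
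\end{proof}

Taking $\tau=1$ and $V=\emptyset$ shows that
\begin{equation}\label{eq:finite}
\lambda_{\pc}\le\Lambda<\infty .
\end{equation}

\subsection{Covering the light vertices}

Fix $\lambda_0$ with $d_f(\lambda_0)=0$, and fix $\eps>0$ and $\tau>1$. For a point $z=(x,w)$, let $z^\uparrow=(x,\tau w)$, which is heavy. Let $\mu=\lambda_0\m$, let $\mu^\uparrow$ be its image under $w\mapsto\tau w$, and put
\[
\mu_s=(1-s)\mu+2s\mu^\uparrow .
\]
If $\beta<1$ we fix any $s\in(0,1)$, and if $\beta=1$ we take $s=0$. Let $P$ be a $\mu_s$-process over $[0,L)$. Let $Y$ be an independent $\eps\m_\tau$-process over $[0,L)$, whose points we call \emph{helpers}.

For $f=\df$ put $b=1$, and let a \emph{structure} be a matching. For $f=\pc$ put $b=2$, and let a structure be a linear forest. Given a structure $F$, a light vertex $v$ has $b-\deg_F(v)$ \emph{demands}. If each demand is assigned its own adjacent helper, then adding these edges gives a structure without demands.

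\begin{lemma}\label{lem:light}
With high probability $\Gamma=\Gamma(P\cup Y)$ has the following property. If $f\in\{\df,\pc\}$, it has a structure without demands. If $f=\sca$, then for every $S$ at most $(|S|-1)_+$ components of $\Gamma-S$ are light.
\end{lemma}

\subsubsection{The case $\beta<1$}

For $f\in\{\df,\pc\}$, let $X(V)$ be the least number of demands of a structure in $\Gamma(V)$. For $f=\sca$, let $X(V)$ be the maximum over $S$ of the number of light components of $\Gamma(V)-S$ minus $|S|$. In each case $0\le X(V)\le2f(\Gamma(V))$, and adding a point changes $X$ by at most $2$. Moreover, $X$ is additive over components and is unaffected by edges between heavy vertices. A heavy vertex has no demands and lies in no light component, and $z^\uparrow$ is adjacent to all neighbours of $z$. It follows that
\begin{equation}\label{eq:promote}
X(V\cup\{z^\uparrow\})\le\min\{X(V),X(V\cup\{z\})\}.
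\end{equation}

For an interval $I$, let $\partial I$ be the set of process points $u$ over $I$ that are within distance $\tau w_u$ of an endpoint of $I$. It contains every point over $I$ with a light neighbour that is not over $I$. For both a $\mu$-process and a $\mu_s$-process, $|\partial I|$ is Poisson with mean $O\big(\int_0^{|I|}(t/\tau)^{-\beta}dt\big)=O(|I|^{1-\beta})$.

\begin{lemma}\label{lem:moment}
There are constants $A,c>0$ such that $\log\E e^{cX(P\cap I)}\le cA|I|^{1-\beta}$ for every interval $I\subseteq[0,L)$.
\end{lemma}

The proof trades fluctuations for a small change of intensity. It is in the spirit of the inequalities for Poisson functionals in~\cite{Wu,NPY}.

\begin{proof}
Let $P_0$ be a $\mu$-process over a circle made of $M$ copies $I_1,\dots,I_M$ of $I$. After all the sets $\partial I_j$ are deleted, only edges between heavy vertices join different copies. Hence
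\[
\sum_jX(P_0\cap I_j)\le2f(\Gamma(P_0))+4\sum_j|\partial I_j|.
\]
Take expectations, divide by $M$ and let $M\to\infty$. As $d_f(\lambda_0)=0$, we obtain $\E X(P_0\cap I_1)\le A|I|^{1-\beta}$.

Now put $c=s/4$. For $0\le t\le1$, let $Q_t$ be a $(1-t)\mu$-process and $Q_t'$ an independent $t\mu_s$-process, both over $I$. Define
\[
\Psi(t)=\E\log\E\big[e^{cX(Q_t\cup Q'_t)}\mid Q_t\big].
\]
Then $\Psi(0)\le cA|I|^{1-\beta}$ and $\Psi(1)=\log\E e^{cX(P\cap I)}$, so it suffices to show that $\Psi'\le0$. Let $\Delta_z$ be the change in $X$ when $z$ is added to $Q_t\cup Q_t'$. Let $\langle\cdot\rangle$ denote the average over $Q'_t$, given $Q_t$, with weights proportional to $e^{cX}$. The intensities are finite, so we may differentiate the Poisson series. With integration over positions in $I$ understood, this gives
\[
\Psi'(t)=\E\int\big(\langle e^{c\Delta_z}\rangle-1\big)\,d\mu_s-\E\int\log\langle e^{c\Delta_z}\rangle\,d\mu .
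\]
We have $e^{c\Delta_z}-1\le c\Delta_z+2c^2|\Delta_z|$, and $\log\langle e^{c\Delta_z}\rangle\ge c\langle\Delta_z\rangle$ by Jensen's inequality. By~\eqref{eq:promote}, $y_z=\Delta_z-2\Delta_{z^\uparrow}$ is at least $\max\{|\Delta_z|,|\Delta_{z^\uparrow}|\}$. Therefore
\[
\Psi'(t)\le c\,\E\int\big\langle-sy_z+2c(1+s)y_z\big\rangle\,d\mu\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light} for $\beta<1$]
Let $J$ be a constant, and consider the dyadic subintervals $I$ of $[0,L)$ of lengths $\ell_j=2^{-j}L$ for $0\le j\le J$. By Lemma~\ref{lem:moment} and Chernoff's bound, with high probability all of them satisfy
\[
X(P\cap I)+2|\partial I|\le A_1|I|^{1-\beta},\qquad \big|Y\cap\big(I\times[|I|,2|I|)\big)\big|\ge\eps_1|I|^{1-\beta},
\]
where $A_1,\eps_1>0$ do not depend on $J$. Choose $J$ with $(J+1)\eps_1>A_1$.

Let $U$ be a non-empty set of light vertices. Let $\mathcal I_j$ be the family of those intervals of length $\ell_j$ over which $U$ has a point, and let $j^*$ minimise $|\mathcal I_j|\ell_j^{1-\beta}$. The number of helpers with a neighbour in $U$ is at least
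\begin{equation}\label{eq:hall}
\eps_1\sum_{j=0}^J|\mathcal I_j|\ell_j^{1-\beta}>A_1|\mathcal I_{j^*}|\ell_{j^*}^{1-\beta}\ge\sum_{I\in\mathcal I_{j^*}}\big(X(P\cap I)+2|\partial I|\big).
\end{equation}

Suppose that $f\in\{\df,\pc\}$, and let $F$ be a structure in $\Gamma(P)$ with the fewest demands. We could delete all edges of $F$ with an endpoint over $I$ and insert an optimal structure on $P\cap I$. This would create at most $2|\partial I|$ demands outside $I$. By optimality, $F$ thus has at most $X(P\cap I)+2|\partial I|$ demands over $I$. So~\eqref{eq:hall} is Hall's condition for assigning distinct adjacent helpers to all demands.

Suppose that $f=\sca$ and that $\Gamma-S$ has a light component. Let $U$ be the union of the light components. A light component that meets no set $\partial I$ with $I\in\mathcal I_{j^*}$ lies over a single such $I$, and it is a light component of $\Gamma(P\cap I)-S$. So the number of light components is at most
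\[
|S\cap P|+\sum_{I\in\mathcal I_{j^*}}\big(X(P\cap I)+|\partial I|\big).
\]
All helpers with a neighbour in $U$ belong to $S$. By~\eqref{eq:hall}, this number is therefore less than $|S|$.
\end{proof}

\subsubsection{The case $\beta=1$}

\begin{proof}[Proof of Lemma~\ref{lem:light} for $\beta=1$]
View $P$ as part of $\Gamma^\circ_{\lambda_0}(ML)$. In that graph, choose $F$ uniformly among the maximum matchings if $f=\df$, and among the minimum path covers if $f=\pc$. The law of $F$ is invariant under rotations. Since $d_f(\lambda_0)=0$, we can take $M\ge2$ so large that $F$ has a demand over $[0,L)$ with probability at most $1/L$. Invariance also shows that, for any arc $I$ and any $h>0$,
\begin{equation}\label{eq:station}
\E\big|\{(v,u):uv\in F,\ x_v\in I,\ w_u\ge h\}\big|\le b\lambda_0|I|/h .
\end{equation}
Restrict $F$ to $P$. We must serve the demands created by the deleted edges.

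Let \emph{zone $i$} be the set of positions in $[0,L)$ whose distance from $\{0,L\}$ is in $[2^i,2^{i+1})$. Let $D_i$ be the number of new demands over zone $i$. Each comes from an edge to a point $u$ with $w_u\ge2^i/\tau$ that lies within distance $\tau w_u$ of $\{0,L\}$. By~\eqref{eq:station}, $\E D_i=O(1)$, and the points with $w_u\ge2^{i+\sqrt i}$ contribute only $O(2^{-\sqrt i})$ to this expectation. The number of possible points $u$ of smaller weight is Poisson with mean $O(\sqrt i)$, and each accounts for at most $b$ demands. So there is a constant $C$ with $\Pee(D_i>C\sqrt i)=O(2^{-\sqrt i})$.

A demand at a vertex $v$ over zone $i$ is allowed to use the helpers $u$ with $|x_u-x_v|\le w_u\le2^{i/2}$. For large $i$ their number is Poisson with mean at least $\eps i/2$, so it is below $\eps i/4$ with probability $e^{-\Omega(i)}$. Recall that $Y$ is independent of $F$. Hence for each $\gamma>0$ there is an $i_0$, independent of $L$, such that with probability at least $1-\gamma$ the following holds for all $i\ge i_0$: we have $D_i\le C\sqrt i$, and every demand over zone $i$ has at least $\eps i/4$ allowed helpers. For large $i_0$, only demands over zones $i-1$, $i$ and $i+1$ compete for these helpers, and $3C\sqrt{i+1}<\eps i/4$. So all these demands can be served greedily.

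The remaining demands lie within distance $2^{i_0}$ of $\{0,L\}$, so their number is bounded in probability. For each of them, the number of adjacent helpers of weight above $\sqrt L$ is Poisson with mean $\Omega(\log L)$, and none of these helpers has been used. So with probability $1-o(1)$ these demands can be served as well. As $\gamma$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Deriving the existence statements}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Choose $\lambda_0\in(\lambda_f,\lambda)$. Then choose a small $\eps$, next $\tau>1$ with $\eps\tau^{2-\beta}\ge\Lambda$, and finally a small $s$ (with $s=0$ if $\beta=1$). Let $P,Y,Z$ be independent processes as in Lemmas~\ref{lem:merge} and~\ref{lem:light}, and suppose that the conclusions of both lemmas hold. We first check that $\Gamma=\Gamma(P\cup Y\cup Z)$ has the required property.

For $f=\pc$ this is immediate. For $f=\df$, take a matching on $P\cup Y$ that covers all light vertices. Lemma~\ref{lem:merge} gives a path with central ends through all the uncovered vertices, and we add alternate edges of this path.

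For $f=\sca$, fix $S$. At most $(|S\setminus Z|-1)_+$ components of $\Gamma-S$ are light. Choose a heavy vertex from each other component that has no central vertex. By Lemma~\ref{lem:merge}, the chosen vertices and $Z$ are spanned by a path with central ends. Deleting $S\cap Z$ from this path leaves at most $(|S\cap Z|-1)_+$ segments that contain neither end, and each of the components in question contains such a segment. In total at most $(|S|-1)_+$ components have no central vertex.

The union $P\cup Y\cup Z$ is a $\rho$-process, where $\rho=\mu_s+2\eps\m_\tau$. Let $\lambda'\ge\lambda_0$ be the total mass of $\rho$. We have
\[
\rho([w,\infty))\le\kappa\lambda'w^{-\beta}\qquad\text{whenever}\qquad\kappa\ge1+2s\tau^\beta+2\eps/\lambda_0 .
\]
If $\eps$ and $s$ were chosen small enough, this holds for the $\kappa$ defined by $\lambda'\kappa^{2/\beta}=\lambda$. We can then increase the weights so as to obtain a $\lambda'\m$-process with all weights multiplied by $\kappa^{1/\beta}$. By (S2), its graph is $\Gamma_\lambda(\kappa^{-2/\beta}L)$. This operation only adds edges, and central vertices stay central because $\kappa^{-1/\beta}L^{2/3}\ge(\kappa^{-2/\beta}L)^{2/3}$. The three properties are therefore preserved.
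\end{proof}

Now let $\nu>\pi\lambda_f$. Choose $\delta$ with $\lambda:=(1-\delta)\nu/\pi>\lambda_f$, and cut the disk into $M$ equal sectors, with $M$ as in Lemma~\ref{lem:geom}. Divide the positions by $1-\delta$. The points $V_j$ of the $j$th sector then lie over an interval of length $L=n/(\lambda M)$, and $\Gamma(V_j)$ is a subgraph of $G=G(n;\alpha,\nu)$. By~\eqref{eq:depo}, with high probability every $\Gamma(V_j)$ has the property in Theorem~\ref{thm:above}. By Lemma~\ref{lem:geom}(iii), the central vertices of all the sectors form one clique.

For $f=\pc$, the $M$ paths can thus be joined into a Hamilton cycle. For $f=\df$, the uncovered vertices can be paired up, except for at most one. For $f=\sca$, we get $c(G-S)\le1+\sum_j(|S\cap V_j|-1)_+\le\max\{1,|S|\}$. This proves the positive statements of Theorems~\ref{thm:main} and~\ref{thm:tough}.

\section{The critical values are distinct}\label{sec:strict}

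It remains to prove the strict inequalities, which follow from the next theorem.

\begin{thm}\label{thm:strict}
Let $(f,f')$ be $(\df,\sca)$ or $(\sca,\pc)$. Let $0<\lambda_-<\lambda_+$, where $\lambda_->1/2$ if $\beta=1$. There is an $\eps>0$ such that
\[
d_{f'}\big((1+\eps)^{2-\beta}\lambda\big)\ge d_f(\lambda)\qquad\text{for all }\lambda\in[\lambda_-,\lambda_+].
\]
\end{thm}

Indeed, by Lemma~\ref{lem:lower} and~\eqref{eq:finite} we may take $\lambda_-<\lambda_{\df}$ and $\lambda_+=\lambda_{\pc}$. Letting $\lambda\uparrow\lambda_f$ gives $\lambda_{f'}\ge(1+\eps)^{2-\beta}\lambda_f$. Hence $\lambda_{\df}<\lambda_{\sca}<\lambda_{\pc}$, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:tough}.

Throughout this section $G=\Gamma^\circ_\lambda(L)$, where $L=4^J$ and $J\to\infty$. No constant depends on $\lambda\in[\lambda_-,\lambda_+]$. A component is \emph{counted} if $f=\sca$, or if $f=\df$ and its order is odd. Let $\val_G(S)$ be the number of counted components of $G-S$ minus $|S|$, and call $S$ \emph{optimal} if $\val_G(S)=f(G)$.

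Choose an optimal set $S$ by a fixed measurable rule, and let $k$ be the number of counted components of $G-S$. The \emph{leader} of a counted component is its vertex of largest weight. We record two facts. Leaders are pairwise non-adjacent, so their positions are more than $1$ apart and $|S|\le k\le L$. Also, every neighbour of a leader that has larger weight than the leader belongs to $S$.

\subsection{Most leaders are typical}

The leaders may be very sparse, and they depend on the whole graph. The next lemma shows that, even so, few of them lie in unusual places. Its proof is a weighted union bound, like those used for greedy lattice animals~\cite{CGGK}. For $\ell$ a power of $4$, the \emph{blocks} of length $\ell$ are the intervals $[j\ell,(j+1)\ell)$ with $j$ an integer. Blocks of length $1$ are \emph{cells}.

\begin{lemma}\label{lem:typical}
There is a constant $C=C(\beta,\lambda_-,\lambda_+)$ with the following properties.
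\begin{enumerate}[label=(\roman*)]
\item For fixed $K\ge1$, the expected number of leaders of weight above $K$ is at most $C\,\E k/K+O(\log L)$.
\item Fix $\ell$ and $M>0$. Suppose that each block of length $\ell$ is \emph{bad} with probability at most $e^{-M\ell}$. Suppose that these events are mutually independent; they may depend on $G$. Then the expected number of leaders over bad blocks is at most $C\,\E k/M+O(\log L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $g\ge1$, let $\varphi(g)=\lambda_-\int\min\{g,2w-1\}\,d\m(w)$. This is $\Omega(g^{1-\beta})$ if $\beta<1$, and it equals $2\lambda_-\log g+O(1)$ if $\beta=1$. So there is a $\gamma\in(0,1/4)$ with $C_0:=\sum_ge^{-(1-3\gamma)\varphi(g)}<\infty$. For a non-empty set $U$ of cells, let $\varphi(U)$ be the sum of $\varphi(g)$ over the $|U|$ cyclic gaps $g$ between the midpoints of its cells. A set is determined by one of its cells and its sequence of gaps, so
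\begin{equation}\label{eq:entropy}
\sum_Ue^{-(1-3\gamma)\varphi(U)}(2C_0)^{-|U|}\le L .
\end{equation}
The \emph{cone} of the cell $[a,a+1)$ is the set of $(x,w)$ with $|x-a-\frac12|\le w-\frac12$. Its points are adjacent to all other points over the cell. At weight $w$, the union of the cones of $U$ has length $\sum_g\min\{g,2w-1\}$. It therefore contains at least $\varphi(U)$ points on average.

Give each cell $a\in U$ a level $i_a\in\{0,\dots,J-1\}$. Its \emph{tile} is $I_a\times[2^{i_a+1},2^{i_a+2})$, where $I_a$ is the block of length $4^{i_a}$ that contains the cell. We consider only labellings whose tiles are distinct, and hence disjoint. Let $B$ be the union, over $a\in U$, of the tile of $a$ and the part of the cone of $a$ with $w\ge2^{i_a+1}$. The number $N(B)$ of points in $B$ is Poisson. Counting the cones and the tiles separately gives two lower bounds for its mean:
\[
\varphi(U)-\sum_aO\big((i_a+1)2^{i_a(1-\beta)}\big)\qquad\text{and}\qquad\sum_a\Omega\big(2^{i_a(2-\beta)}\big).
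\]
Averaging these with weights $1-\gamma$ and $\gamma$ yields
\[
\E N(B)\ge(1-\gamma)\varphi(U)+\sum_a(c_12^{i_a}-C_1)
\]
for constants $c_1,C_1>0$. With $t=\log(1/\gamma)$ we have $\E e^{-tN(B)}=e^{-(1-\gamma)\E N(B)}$. Sum first over the labels and then use~\eqref{eq:entropy}. For a large constant $C_2$ this gives
\[
\E\sum_{U,(i_a)}\exp\Big(\gamma\varphi(U)+\frac{c_1}4\sum_a2^{i_a}-tN(B)-C_2|U|\Big)\le L .
\]
By Markov's inequality, with probability at least $1-1/L$ every exponent in this sum is at most $2\log L$.

At most one leader has weight at least $\sqrt L$, and we disregard it. Let $U$ be the set of cells of the other leaders; we may assume that it is non-empty. Give the cell of a leader $v$ the level $\lfloor\log_2w_v\rfloor$. The tiles are distinct, since two leaders with the same tile would be adjacent. Each point in $B$ is adjacent to a leader of smaller weight, so $N(B)\le|S|\le k$. Thus, with probability at least $1-1/L$,
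\begin{equation}\label{eq:leaders}
\varphi(U)+\sum_{a\in U}2^{i_a}=O(k+\log L).
\end{equation}
Since $k\le L$ always holds, this implies (i).

For (ii), let $h(U)$ be the number of bad blocks that contain a cell of $U$. For a fixed $U$ we have $\E e^{M\ell h(U)}\le2^{|U|}$. By~\eqref{eq:entropy} and Markov's inequality, with probability at least $1-1/L$ all sets $U$ satisfy
\[
M\ell\,h(U)\le\varphi(U)+|U|\log(4C_0)+2\log L .
\]
There are at most $\ell$ leaders over each block, so (ii) follows from~\eqref{eq:leaders}.
\end{proof}

In particular, declare a cell bad if some point over it has weight below $1+\eps$. For $0<\eps<1/\lambda_+$, the number $k_\eps$ of leaders of weight below $1+\eps$ then satisfies
\begin{equation}\label{eq:keps}
\E k_\eps\le\frac{C\,\E k}{\log(1/(\lambda_+\eps))}+O(\log L).
\end{equation}

We now introduce constants $\sigma\le1/10$ and $\eta\le\sigma/8$, and a block length $\ell\ge300/\sigma$. Put $K=5\ell/\eta$. For a block $I$ of length $\ell$, define
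\begin{align*}
\Omega_I&=\{(x,w):w\le K,\ \dist(x,I)\le7w\},\\
\Omega_I^\circ&=\{(x,w):w<\ell^{1/4},\ x\in I,\ x\text{ is more than $\sqrt\ell$ from both ends of }I\}.
\end{align*}
We call $\Omega_I\setminus\Omega_I^\circ$ the \emph{rim}. The block $I$ is \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item some leader $v$ over $I$ has $1+\eta\le w_v\le K$;
\item every independent set of points over $I$ has size less than $(1-\sigma)\ell$;
\item the rim contains at most $\sigma\ell/10$ points.
\end{enumerate}

\begin{lemma}\label{lem:good}
The constants $\sigma,\eta,\ell$ can be chosen so that the expected number of good blocks is at least $\E k/(2\ell)-O(\log L)$.
\end{lemma}

\begin{proof}
We bound four kinds of exceptional leaders, each by $\E k/8+O(\log L)$ in expectation.

Let $j=\lceil(1-\sigma)\ell\rceil$. If (G2) fails, there are $j$ points over $I$ with all gaps above $1$. For small $\sigma$ this has probability at most
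\[
\lambda^j(\ell-j+1)^j/j!\le(4e\lambda_+\sigma)^{\ell/2}.
\]
By Lemma~\ref{lem:typical}(ii), a small $\sigma$ handles the leaders over such blocks, for every $\ell\ge300/\sigma$. Next, by~\eqref{eq:keps}, a small $\eta$ handles the leaders of weight below $1+\eta$. By Lemma~\ref{lem:typical}(i), a large $\ell$ handles the leaders of weight above $K$.

Finally, with $\sigma$ and $\eta$ fixed, the number of points in the rim is Poisson with mean
\[
O\big(\sqrt\ell+\ell^{1-\beta/4}+K^{1-\beta}\log K\big)=o(\ell)\qquad\text{as }\ell\to\infty .
\]
So (G3) fails with probability at most $e^{-M\ell}$, where $M\to\infty$ as $\ell\to\infty$. The blocks can be split into $O(1/\eta)$ classes, in each of which the regions $\Omega_I$ are disjoint. Applying Lemma~\ref{lem:typical}(ii) to each class shows that a large $\ell$ handles the leaders over these blocks too.

All other leaders lie over good blocks, and there are at most $\ell$ over each.
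\end{proof}

\subsection{A local modification}

Translate a block to $I=[0,\ell)$. A \emph{gadget} is a configuration in $\Omega_I$ that consists of exactly the following points.
\begin{itemize}
\item \emph{Fillers.} For $0\le j<m:=\lfloor(\ell-50)/(1+\sigma/2)\rfloor$, one point with position in $50+j(1+\sigma/2)+[0,\sigma/8]$ and weight in $[1+3\eta/5,1+4\eta/5]$.
\item \emph{The core, if $f=\df$.} Two \emph{tips}, with positions in $[0,0.1]$ and weights in $[1+\eta/5,1+2\eta/5]$.
\item \emph{The core, if $f=\sca$.} For $i=0,\dots,5$, a \emph{tip} with weight in $[1+\eta/5,1+2\eta/5]$ and a \emph{base} with weight in $[6,6.1]$, both with positions in $[7i,7i+0.1]$.
\end{itemize}
Within the gadget the fillers are isolated, since $(1+\eta)^2<1+3\sigma/8$. The core is a single edge if $f=\df$. If $f=\sca$, it is a clique on the six bases with one pendant tip attached to each base. The region $\Omega_I$ is bounded, so the process in $\Omega_I$ forms a gadget with probability at least some constant $p>0$.

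An \emph{outer neighbour} is a point outside $\Omega_I$ that is adjacent to a point of the gadget. An outer neighbour $u$ satisfies $\dist(x_u,I)\le7w_u$, and hence $w_u>K$. The outer neighbours form a clique, because $7w+7w'+\ell\le ww'$ for $w,w'>K$. Also, if $z,z'$ lie over $I$ and $w_u>K$, then
\begin{equation}\label{eq:dominate}
u\sim z\ \text{ and }\ w_{z'}\ge w_z+\eta/5\quad\Longrightarrow\quad u\sim z',
\end{equation}
since $|x_u-x_{z'}|\le w_uw_z+\ell\le w_uw_{z'}$. In particular, an outer neighbour of a tip is adjacent to every filler.

\begin{lemma}\label{lem:surgery}
Let $I$ be good, and let $G'$ arise from $G$ by replacing the points in $\Omega_I$ with a gadget. Then every optimal set of $G'$ contains all outer neighbours of the tips.
\end{lemma}

\begin{proof}
Let $G_0$ be $G$ with the points in $\Omega_I$ deleted, and let $S_0=S\setminus\Omega_I$. Let $n_0\le\sigma\ell/10$ be the number of points of $G$ in the rim.

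We first compare $f(G_0)$ with $f(G)$. Consider a vertex $u$ of $G_0$ with a neighbour in $\Omega_I^\circ$. If $u$ lies over $I$, then $w_u>K$. Otherwise $w_u>\ell^{1/4}$, and $u$ lies within distance $\ell^{1/4}w_u$ of an end of $I$. So such vertices are covered by three cliques, one over $I$ and one on each side. Take an optimal set $S^*$ of $G_0$ and add the rim points to it. All but at most three components of $G_0-S^*$ are then components of the remainder of $G$. Hence $f(G)\ge f(G_0)-n_0-3$.

By (G2), at most $(1-\sigma)\ell+n_0$ components of $G-S$ meet $\Omega_I$. The others are components of $G_0-S_0$. Therefore
\[
\val_{G_0}(S_0)\ge f(G)-(1-\sigma)\ell-n_0\ge f(G_0)-(1-0.8\sigma)\ell-3 .
\]
Let $v$ be the leader in (G1). By~\eqref{eq:dominate}, every outer neighbour of a filler is adjacent to $v$. It has larger weight than $v$, so it belongs to $S_0$. Deleting $S_0$ and the core from $G'$ thus leaves $G_0-S_0$ together with $m\ge(1-\sigma/2)\ell-51$ isolated vertices. The core has at most $12$ points, so
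\begin{equation}\label{eq:gain}
f(G')\ge\val_{G_0}(S_0)+m-12\ge f(G_0)+0.3\sigma\ell-66>f(G_0)+13 .
\end{equation}

Now suppose that an optimal set $S'$ of $G'$ omits an outer neighbour $u$ of a tip. The component of $u$ in $G'-S'$ contains every filler and every outer neighbour that is not in $S'$. So at most $13$ components of $G'-S'$ meet the gadget, namely that of $u$ and at most $12$ inside the core. The others are components of $G_0-S'$. This gives $f(G_0)\ge f(G')-13$, contradicting~\eqref{eq:gain}.
\end{proof}

Call a block $I$ \emph{successful} if the points of $G$ in $\Omega_I$ form a gadget and $S$ contains all outer neighbours of its tips. Resampling the process in $\Omega_I$ does not change the law of $G$. With probability at least $p$, independently of $G$, the new points form a gadget. So Lemma~\ref{lem:surgery} gives $\Pee(I\text{ is successful})\ge p\,\Pee(I\text{ is good})$. By Lemma~\ref{lem:good}, the number $g$ of successful blocks satisfies
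\begin{equation}\label{eq:success}
\E g\ge\frac{p}{2\ell}\,\E k-O(\log L).
\end{equation}

\subsection{Deriving Theorem~\ref{thm:strict}}

By~\eqref{eq:keps} and~\eqref{eq:success}, we can fix $\eps\in(0,\eta/5)$ such that $\E k_\eps\le\E g+O(\log L)$. Let $G^\eps$ be the subgraph of $G$ induced by the points of weight at least $1+\eps$. It contains all the gadgets. By (S1), it is distributed as $\Gamma^\circ_{\lambda'}(L/(1+\eps)^2)$ with $\lambda'=(1+\eps)^{2-\beta}\lambda$. Theorem~\ref{thm:strict} therefore follows from the next lemma, on taking expectations, dividing by $L$ and letting $L\to\infty$.

\begin{lemma}
We have $f'(G^\eps)\ge f(G)+g-k_\eps$.
\end{lemma}

\begin{proof}
In this proof, tips, bases and cores are those of successful blocks. Outer neighbours have weight above $K$, so they belong to no gadget. In particular, different cores are disjoint and non-adjacent.

Let $f=\df$, and obtain $S^+$ from $S$ by removing all tips. Each of the $g$ cores is a component of $G-S^+$. An odd component of $G-S$ that contains a tip consists of that tip alone. The other tip of its core is then in $S$, so losing this component is compensated by removing that tip from $S$. All other odd components are unchanged, and at most $k_\eps$ of them have no vertex in $G^\eps$. Hence
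\[
\sca(G^\eps)\ge c(G^\eps-S^+)-|S^+|\ge\df(G)+g-k_\eps .
\]

Let $f=\sca$. Obtain $S^+$ from $S$ by removing all tips and adding all bases. Let $a$ be the number of bases in $S$, so that $|S^+|\le|S|+6g-a$. Let $\mathcal Q$ be the family of non-empty intersections of components of $G-S^+$ with $G^\eps$. Each of the $6g$ tips forms a member of $\mathcal Q$.

A component of $G-S$ inside a core either contains all the bases of that core outside $S$, or is a single tip whose base is in $S$. So there are at most $g+a$ such components. Consider any other component whose leader has weight at least $1+\eps$. Either it avoids the cores or it contains an outer neighbour. In both cases it contains a member of $\mathcal Q$ that is not a tip. Therefore $|\mathcal Q|\ge6g+k-(g+a)-k_\eps$, and so
\begin{equation}\label{eq:Q}
|\mathcal Q|-|S^+|\ge\sca(G)-g-k_\eps .
\end{equation}

Let $F$ be a cover of $G^\eps$ by $\pc(G^\eps)$ disjoint paths. For $Q\in\mathcal Q$, let $e(Q)$ be the number of edges of $F$ between $Q$ and $S^+$, plus the number of path ends in $Q$. Then $e(Q)\ge2$. For a successful block $I$, the outer neighbours that are not in $S^+$ form a clique, so they lie in a single member $Q_I$ of $\mathcal Q$. Let $r_I$ be the number of edges of $F$ from the bases of $I$ to these outer neighbours, with $r_I=0$ if there are none. For each $Q\in\mathcal Q$,
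\[
e(Q)\ge\max\Big\{2,\sum_{I:Q_I=Q}r_I\Big\}\ge2+\sum_{I:Q_I=Q}(r_I-2).
\]
The six bases of $I$ send at most $6+r_I$ edges of $F$ out of $S^+$, and every other vertex of $S^+$ sends at most two. Summing over $Q$ therefore gives
\[
2|\mathcal Q|+\sum_I(r_I-2)\le\sum_{Q\in\mathcal Q}e(Q)\le2\pc(G^\eps)+2(|S^+|-6g)+\sum_I(6+r_I).
\]
Thus $\pc(G^\eps)\ge|\mathcal Q|-|S^+|+2g$, and~\eqref{eq:Q} completes the proof.
\end{proof}

\end{document}
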